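\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SA}{\mathscr{A}}
\newcommand{\Aal}{\mathscr{A}_{al}}
\newcommand{\Dal}{\mathfrak{D}_{al}}
\newcommand{\tr}{\overline{\operatorname{tr}}}
\newcommand{\UM}{\underline{U(1)}_M}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\ce}{\mathsf{e}}
\newcommand{\cf}{\mathsf{f}}
\newcommand{\cg}{\mathsf{g}}
\newcommand{\cm}{\mathsf{m}}
\newcommand{\cq}{\mathsf{q}}
\newcommand{\cs}{\mathsf{s}}
\newcommand{\ct}{\mathsf{t}}
\newcommand{\cu}{\mathsf{u}}
\newcommand{\vv}{\mathrm{v}}
\DeclareMathOperator{\ad}{ad}
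\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{A short proof of quantization for the higher Berry curvature\\ and the 2d Thouless pump}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Artymowicz, Kapustin and Sopenko: the higher Berry class of a family of invertible 1d states, and the Thouless pump class of a family of $U(1)$-invariant invertible 2d states, have integral refinements. If two families of invertible states agree at infinity, the matrix elements between them form a circle bundle whose curvature is the difference of their Berry curvatures. Both theorems follow by applying this observation to one interface construction.
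\end{abstract}
\tableofcontents

\section{Introduction}

In finite dimensions the Berry curvature is quantized because it is the curvature of a line bundle \cite{Simon}. In an infinite lattice system the total Berry curvature diverges, but its density and its currents still make sense. They give a closed $(d+2)$-form on the parameter space $M$ of a $d$-dimensional gapped family, the higher Berry curvature. With a $U(1)$ symmetry they also give a closed $d$-form, the higher Thouless pump \cite{KSp1,KSp2,KS}. No bundle appears in these definitions, and the periods need not be quantized in general.

Artymowicz, Kapustin and Sopenko \cite[Theorems 4.1 and 5.2]{AKS} proved quantization for invertible families in two cases: the Berry 3-form for $d=1$, and the Thouless 2-form for $d=2$. Their proof reduces to short-range entangled states by stacking. It then uses Uhlmann's theorem to build almost-local unitaries between asymptotically equal states, and shows that these can be chosen smoothly in the parameters. The resulting cocycles are matched with the differential forms in two separate computations, which rest on a calculus of confined derivations.

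We prove both results in full (Theorems \ref{thm:1d} and \ref{thm:2d}), for an arbitrary manifold $M$, from two propositions.

The first (Proposition \ref{prop:line}) replaces a unitary taking $\psi$ to $\psi'$ by the functional $A\mapsto\langle\Omega',A\Omega\rangle$, where $\Omega,\Omega'$ are vectors representing the two states. The unitary is far from unique, whereas the functional is unique up to a phase. These functionals therefore form a circle bundle with nothing to choose. Its curvature can be read off at once, because the Berry curvature densities have $\Omega$ and $\Omega'$ as eigenvectors. All we need from invertibility is that $\psi$ and $\psi'$ occur in the same representation.

The second (Proposition \ref{prop:interface}) turns a homotopy between two families into an interface between them. The Berry curvature sitting at the interface is the integral of the Berry current over the homotopy. In 1d we apply this to local contractions of $M$ and obtain a gerbe. In 2d we apply it to a $2\pi$ rotation of a half-plane and obtain a circle bundle. Neither application requires stacking the family, an almost-local unitary, or the calculus of confined derivations. The only decay estimate, beyond the formalism of \cite{KS} in which the invariants are defined, is Lemma \ref{lem:sum}. No result of \cite{AKS} is assumed.

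Several ideas are taken from earlier work. Truncated parallel transport, the use of a Deligne--Beilinson cocycle, and the interpretation of the 2d pump as the excess Berry curvature of a flux insertion all come from \cite{AKS}, which is the closest work. The relation between the higher Berry curvature and the Berry curvature of a boundary goes back to \cite{KSp1,Wen}. Building a gerbe from paths to a basepoint follows the tautological gerbe of \cite{CMW}. Spiegel \cite{Spiegel} obtained an integral degree-3 class for spin chains by operator-algebraic methods, without comparing it with the 3-form. Gerbe connections for matrix product states are constructed in \cite{OR,SWV}, and a relative charge for pairs of pure states is studied in \cite{BST}. Kubota \cite{Kubota} obtains integral lifts from an $\Omega$-spectrum of invertible systems and defers their comparison with the classes of \cite{KS} to a sequel.

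\section{Framework}

This section recalls the definitions of \cite{KS}, in the grading and sign conventions of \cite{AKS}, and lists the results of \cite{KS} that we use.

\subsection{Observables and derivations}

Let $d=1$ or $2$. Give $\Z^d$ the sup norm, and write $B_j(r)$ for its closed balls. Let $\SA$ be the quasilocal $C^*$-algebra with a fixed matrix algebra at each site, $\SA_S$ the subalgebra of a region $S$, and $\tr$ the tracial state. The \textbf{almost-local} observables form the dense Fr\'echet subalgebra $\Aal$ on which the norms
\[
\|A\|_{j,n}=\|A\|+\sup_{r\ge0}\,(1+r)^n\dist(A,\SA_{B_j(r)}),\qquad n\ge0,
\]
are finite. Its center is trivial, so an inner derivation has a unique traceless generator.

A \textbf{$k$-chain} is an antisymmetric array $\cf_{j_1\dots j_k}$ of traceless skew-adjoint observables for which all the norms $\|\cf\|_n=\sup\|\cf_{j_1\dots j_k}\|_{j_1,n}$ are finite. For $k>1$ the boundary $\partial\cf$ is obtained by summing over the first index. For $k=1$ it is the derivation $\sum_j\ad\cf_j$. Such derivations form the Fr\'echet Lie algebra $\Dal$, and they take values in traceless observables. Derivations and automorphisms act on chains entry by entry. For a 1-chain, $\res_S\cf$ keeps the entries with $j\in S$ and sets the others to zero. We call $\cf$ \textbf{supported on} $S$ if $\cf=\res_S\cf$. This is a condition on the indices only, and it survives every entrywise linear operation.

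We use three general facts from \cite[Section 3 and Appendices]{KS}. They do not involve states.
\begin{enumerate}[(K1)]
\item The map $\partial$, the action of $\Dal$ on observables and chains, and the bracket $\{\ce,\cf\}_{jk}=[\ce_j,\cf_k]-[\ce_k,\cf_j]$ from pairs of 1-chains to 2-chains are continuous. For a chain $\cf$ and $A\in\Aal$, the sum of all $[\cf_{j_1\dots j_k},A]$ converges absolutely.
\item There is a continuous linear map $\kappa$ with $\partial\kappa=1$ on $\Dal$ and $\partial\kappa+\kappa\partial=1$ on chains. By its explicit formula, $\kappa(\cf)_{jk}=0$ whenever $\cf_j=\cf_k=0$.
\item If $\mathsf X:N\times[0,r]\to\Dal$ is smooth, then $\dot\alpha=\alpha\circ\mathsf X$, $\alpha_0=1$, has a unique solution by automorphisms. These \textbf{locally generated automorphisms} (LGAs) form a group. The maps $\alpha^{\pm1}$ preserve smooth families of observables, chains and derivations, and $\alpha^{-1}d\alpha$ is a smooth $\Dal$-valued 1-form.
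\end{enumerate}

\subsection{States}

A derivation $\mathsf X$ \textbf{preserves} a state $\psi$ if $\psi\circ\mathsf X=0$. An observable $A$ preserves $\psi$ if $\ad A$ does. Suppose $\psi$ is pure and is given by a unit vector $\Omega$ in an irreducible representation $\pi$. If $A$ preserves $\psi$, then $\pi(A)$ commutes with the projection onto $\Omega$, since $\pi(\Aal)$ is weakly dense. Hence
\begin{equation}\label{eq:eigen}
\pi(A)\Omega=\psi(A)\Omega,\qquad \pi(A)^*\Omega=\overline{\psi(A)}\,\Omega .
\end{equation}

A pure state $\psi$ is \textbf{invertible} if $(\psi\otimes\chi)\circ\alpha$ is a product of pure one-site states for some state $\chi$ of a second system and some LGA $\alpha$. Composing $\psi$ with an LGA preserves this property.

A \textbf{smooth family} $(\psi,\sG)$ on a manifold $M$ consists of pure states $\psi_x$ and a form $\sG\in\Omega^1(M,\Dal)$ such that, for every smooth $\Aal$-valued form $A$, the form $\psi(A)$ is smooth and
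\[
d(\psi(A))=\psi(DA),\qquad D=d+\sG .
\]
It is enough to require this for constant $A$, because states have norm one. We also say that $\psi$ is parallel for $\sG$. The curvature $\sF=D^2$ preserves $\psi$, because $d^2=0$. Along a curve $x(t)$ we have $\psi_{x(t)}=\psi_{x(0)}\circ\alpha_t$, where $\dot\alpha=\alpha\circ\sG(\dot x)$.

\subsection{Higher Berry curvatures and classes}

Put $Y^-=\{j_d\le0\}$ and $Y^+=\{j_d>0\}$, and abbreviate $\cf^\pm=\res_{Y^\pm}\cf$. For $d=2$, put also $X=\{j_1\le0\}$ and $Z=\{j_1>0\}$. The four quadrants are $X^\pm=X\cap Y^\pm$ and $Z^\pm=Z\cap Y^\pm$. A region written in place of an index means summation over that region.

For a smooth gapped family, \cite[Section 4]{KS} provides smooth chain-valued forms $\cg$ (a 1-chain of 2-forms) and $\cg^{(2)}$ (a 2-chain of 3-forms), whose entries preserve $\psi$, with
\begin{equation}\label{eq:descent}
\partial\cg=\sF,\qquad \partial\cg^{(2)}=-D\cg .
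\end{equation}
For $d=1$ the \textbf{higher Berry curvature} is $\omega^{(3)}=\psi\big(\cg^{(2)}_{Y^-Y^+}\big)$.

Now let $\sQ=\partial\cq$ generate an on-site $U(1)$ action with period $2\pi$, and let $\psi$ and $\sG$ be invariant. Then $\cg$ can be chosen invariant. There are also invariant forms $\ct,\ct^{(2)},\ct^{(3)}$ of degrees $0,1,2$, valued in 1-, 2- and 3-chains whose entries preserve $\psi$, with
\begin{equation}\label{eq:tdescent}
\partial\ct=\sQ,\qquad \partial\ct^{(2)}=-D\ct,\qquad \partial\ct^{(3)}=D\ct^{(2)}+\{\ct,\cg\}.
\end{equation}
For $d=2$ the \textbf{Thouless form} is $\eta^{(2)}=\psi\big(\ct^{(3)}_{X^+X^-Z}\big)$.

The two sums are the pairings $\langle\,\cdot\,,[*]\rangle$ of \cite{AKS}, written out. By \cite{KS} they converge absolutely to smooth $\Aal$-valued forms, and $\omega^{(3)}$, $\eta^{(2)}$ are closed, with cohomology classes that depend only on $\psi$. Invertible families are gapped (Remark \ref{rem:gap}), so these forms are defined for them. Below we work with an arbitrary solution of (\ref{eq:descent}) and (\ref{eq:tdescent}).

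\section{Localization properties}

\subsection{Summing chains}

Let $\ell$ be the last coordinate axis, so that $\ell=\Z$ when $d=1$, and put $\ell^\pm=\ell\cap Y^\pm$. The following estimate is proved in Appendix \ref{app:sum}.

\begin{lemma}\label{lem:sum}
Let $p\in\Z^d$, and let $P$ be a set of pairs $(j,k)$ with $|j-p|\le2|j-k|$. Then every 2-chain $\cm$ satisfies $\sum_{(j,k)\in P}\|\cm_{jk}\|_{p,n}\le C_n\|\cm\|_{n+2d+2}$, where $C_n$ does not depend on $p$, $P$ or $\cm$.
\end{lemma}

It shows that the sums listed below converge absolutely in $\Aal$. They are continuous in the chains involved, so they take smooth families to smooth families.
\begin{enumerate}[(S1)]
\item The sum $\cm_{Y^-Y^+}$, if $\cm_{jk}=0$ whenever both $j,k\notin\ell$. Take $p=0$. With $\cm=\{\ce^-,\cf^+\}$, this covers $\sum_{j\in Y^-,k\in Y^+}[\ce_j,\cf_k]$ when one of $\ce,\cf$ is supported on $\ell$.
\item For $d=2$, the sum of $[\ce_j,\cf_k]$ with $j$ and $k$ ranging over opposite quadrants. Again take $p=0$.
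\item For $d=2$, the sums $\cm^\flat_{(0,y)}=\sum_{j\in X,\,j_2=y}\ \sum_{k\in Z}\cm_{jk}$. Take $p=(0,y)$. The bound is uniform in $y$, so $\cm^\flat$ is a 1-chain supported on $\ell$.
\end{enumerate}
By antisymmetry, for any region $S$ and any 2-chain $\cm$,
\begin{equation}\label{eq:stokes}
\partial\res_S\partial\cm=-\sum_{j\in S,\,k\notin S}\ad\cm_{jk}.
\end{equation}
In particular, $\partial\res_X\partial\cm=-\partial\cm^\flat$.

\subsection{Families that agree on a half-space}

\begin{definition}
A \textbf{triple} $\cT=(\psi,\sG,\cg)$ on a manifold $N$ is a smooth family $(\psi,\sG)$ together with a smooth 2-form $\cg$, valued in 1-chains whose entries preserve $\psi$, such that $\partial\cg=\sF$. Its \textbf{Berry density} is $\Phi_j(\cT)=\psi(\cg_j)\in\Omega^2(N,i\R)$.
\end{definition}

Triples can be pulled back along smooth maps. A smooth family of LGAs $\alpha$ also acts on them: $\cT^\alpha$ has state $\psi\circ\alpha$, covariant derivative $\alpha^{-1}\circ D\circ\alpha$, and chain $\alpha^{-1}(\cg)$. This is a right action, and it leaves every $\Phi_j$ unchanged.

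\begin{definition}
Two triples $\cT,\cT'$ on $N$ \textbf{agree on} $Y^\pm$ if
\begin{enumerate}[i)]
\item $\sum_{j\in Y^\pm}|\psi'(\cf_j)-\psi(\cf_j)|<\infty$ at each point of $N$, for every 1-chain $\cf$;
\item $\sum_{j\in Y^\pm}\|\cg'_j-\cg_j\|<\infty$ at each point of $N$;
\item $\sG'-\sG=\partial\ce$ for a smooth chain-valued 1-form $\ce$ supported on $\ell^\mp$.
\end{enumerate}
\end{definition}

This is an equivalence relation. It is preserved when both triples are transformed by the same $\alpha$.

\begin{lemma}\label{lem:agree}
Let $\dot\gamma=\gamma\circ\partial\cu$, $\gamma_0=1$, where $\cu$ is a smooth family of 1-chains on $N\times[0,r]$ supported on $\ell^\mp$. Then $\cT^{\gamma_r}$ agrees with $\cT$ on $Y^\pm$, for every triple $\cT$ on $N$.
\end{lemma}
\begin{proof}
For a 1-chain $\cf$ we have $\|\gamma_r(\cf_j)-\cf_j\|\le\int_0^r\sum_k\|[\cu_k,\cf_j]\|\,d\theta$. This is summable over $j\in Y^\pm$ by (S1), which gives i) and ii). For iii), integrate $\frac{d}{d\theta}(\gamma D\gamma^{-1})=-\partial\gamma(D\cu)$ and conjugate by $\gamma_r^{-1}$ to get
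\[
\gamma_r^{-1}D\gamma_r-D=\partial\int_0^r\gamma_r^{-1}\gamma_\theta(D\cu)\,d\theta .
\]
The integrand is supported on $\ell^\mp$.
\end{proof}

Invertibility enters through the next lemma, which is proved in Appendix \ref{app:equal}.

\begin{lemma}\label{lem:equiv}
Let $\psi$ be invertible and $\psi'$ pure. If $\sum_j|\psi'(\cf_j)-\psi(\cf_j)|<\infty$ for every 1-chain $\cf$, then the GNS representations of $\psi$ and $\psi'$ are equivalent.
\end{lemma}

\section{Excess Berry curvature}

\subsection{Transition functionals}

Let $\psi,\psi'$ be pure states given by unit vectors $\Omega,\Omega'$ in one irreducible representation $\pi$. We call
\[
\tau(A)=\langle\Omega',\pi(A)\Omega\rangle
\]
a \textbf{transition functional} from $\psi$ to $\psi'$. It is nonzero. By Schur's lemma, the two states determine it up to a phase. To multiply it by a transition functional $\tau'$ from $\psi'$ to $\psi''$, write $\tau'=\langle\Omega'',\pi(\cdot)\Omega'\rangle$ with the same $\Omega'$, and put $\tau'\cdot\tau=\langle\Omega'',\pi(\cdot)\Omega\rangle$. This product is well defined, associative, and $U(1)$-equivariant in each factor.

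We describe a connection on a circle bundle by the 1-forms $\lambda(\tau)$ of its local sections. Thus $\lambda(z\tau)=\lambda(\tau)+z^{-1}dz$, and the curvature is $d\lambda(\tau)$.

\begin{prop}\label{prop:line}
Let $\cT,\cT'$ be triples of invertible states on $N$ that agree on both $Y^+$ and $Y^-$. The transition functionals from $\psi_x$ to $\psi'_x$ form a smooth circle bundle $L(\cT',\cT)$ over $N$, with a connection of curvature
\[
\sum_j\big(\Phi_j(\cT)-\Phi_j(\cT')\big).
\]
For three such triples, the product of smooth sections is smooth, and $\lambda(\tau'\cdot\tau)=\lambda(\tau')+\lambda(\tau)$.
\end{prop}

\begin{proof}
The fibers are nonempty by Lemma \ref{lem:equiv}. By iii) we have $\sG'-\sG=\partial\ce^-=-\partial\ce^+$ for some $\ce$ supported on $\ell$. Then $\partial\ce=0$, so $\ce=\partial\kappa(\ce)$. By (\ref{eq:stokes}) and (S1),
\[
\sG'-\sG=\ad K,\qquad K=-\kappa(\ce)_{Y^-Y^+}\in\Omega^1(N,\Aal).
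\]
The form $K$ is skew-adjoint and traceless. Put $\nabla A=DA+KA$.

\emph{Transport.} Along a curve $x(t)$, solve $\dot\alpha=\alpha\circ\sG(\dot x)$ and $\dot W=W\alpha(K(\dot x))$ with initial values $1$. The second equation is a linear ODE in the Banach algebra $\SA$, and its solution is unitary. The automorphisms $\alpha'=\Ad W\circ\alpha$ solve $\dot\alpha'=\alpha'\circ\sG'(\dot x)$. So if $\Omega,\Omega'$ represent the two states at $x(0)$ in $\pi$, then $\Omega$ and $\pi(W_t^*)\Omega'$ represent the two states at $x(t)$ in $\pi\circ\alpha_t$. Therefore $\tau_t(A)=\tau_0(W_t\alpha_t(A))$ is a transition functional at $x(t)$. For smooth $A_t$ it satisfies
\begin{equation}\label{eq:transport}
\tfrac{d}{dt}\,\tau_t(A_t)=\tau_t(\nabla_{\dot x}A).
\end{equation}
Transport respects products. Indeed, let $\sG''-\sG=\ad\tilde K$, with corresponding unitary $\tilde W$. Then $\tilde WW^*$ is the unitary for the pair $(\cT'',\cT')$, because its derivative is $\tilde WW^*\alpha'((\tilde K-K)(\dot x))$. The three transported functionals are thus the matrix elements between $\Omega$, $\pi(W_t^*)\Omega'$ and $\pi(\tilde W_t^*)\Omega''$ in the one representation $\pi\circ\alpha_t$.

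\emph{The connection.} Call a local section $\tau$ smooth if $\tau(A)$ is smooth for every smooth $\Aal$-valued function $A$. Transport along the rays of a coordinate ball gives a smooth section, by (K3) and smooth dependence of ODEs on parameters. The ratio of two smooth sections is smooth, as one sees by evaluating both on an $A$ where they do not vanish. This defines the smooth circle bundle.

Along any curve, a smooth section $\tau$ is a smooth phase $z(t)$ times a transported one. By (\ref{eq:transport}),
\begin{equation}\label{eq:conn}
(d-\lambda)(\tau(A))=\tau(\nabla A),\qquad \lambda(\dot x)=z^{-1}\dot z .
\end{equation}
The first equation shows that $\lambda=\lambda(\tau)$ is a smooth 1-form, and these forms define a connection. Both assertions about products follow because transport respects products.

\emph{The curvature.} We have $\nabla^2A=\sF(A)+(DK+K\wedge K)A$ and $\sF'-\sF=\ad(DK+K\wedge K)$. By ii), the sum $\sum_j(\cg'_j-\cg_j)$ converges in norm, and it also generates $\sF'-\sF$. Both generators are traceless, so they are equal. Hence
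\[
\nabla^2A=\sum_j(\cg'_jA-A\cg_j).
\]
Equation (\ref{eq:conn}) extends to forms by the Leibniz rule. Applying it twice and using (\ref{eq:eigen}), we obtain
\[
-d\lambda\;\tau(A)=\tau(\nabla^2A)=\sum_j\big(\psi'(\cg'_j)-\psi(\cg_j)\big)\,\tau(A).\qedhere
\]
\end{proof}

\subsection{Interfaces}

Write a form on $N\times[0,r]$ as $\mathsf a=\mathsf a_\theta+d\theta\wedge\mathsf a^{\vv}$, where $\mathsf a_\theta$ and $\mathsf a^{\vv}$ are $\theta$-dependent forms on $N$. For a triple $\cT$ on $N\times[0,r]$, let $\cT_\theta$ be its restriction to $N\times\{\theta\}$.

\begin{prop}\label{prop:interface}
Let $\cT=(\psi,\sG,\cg)$ be a triple on $N\times[0,r]$. Suppose that
\[
\sG^{\vv}=\partial\cu,\qquad (\partial D\cg^-)^{\vv}=\ad\nu,
\]
where $\cu$ is a smooth family of 1-chains and $\nu$ is a smooth traceless $\Aal$-valued 2-form. Suppose also that $\cu$ and $\cg^{\vv}$ are supported on $\ell$. Let $\dot\gamma=\gamma\circ\partial\cu^-$, $\gamma_0=1$. Then there is a triple $\cI$ on $N$, with state $\psi_0\circ\gamma_r$, that agrees with $\cT_0$ on $Y^+$ and with $\cT_r$ on $Y^-$. Its Berry density is
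\begin{equation}\label{eq:excess}
\Phi_j(\cI)=1_{Y^+}(j)\,\Phi_j(\cT_0)+1_{Y^-}(j)\,\Phi_j(\cT_r)-\delta_{j,0}\int_0^r\psi(\nu)\,d\theta .
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $\cu=0$, so that $\psi$ does not depend on $\theta$. Put $\cs=\cg^{\vv}$ and $\ce=\int_0^\theta\cs$. The $d\theta$-components of $\sF=\partial\cg$ and of $\partial D\cg^-$ give
\[
\dot\sG_\theta=\partial\cs,\qquad \ad\nu=\partial(\dot\cg^-_\theta-D_\theta\cs^-).
\]
Keep only the lower half of the change in the connection:
\[
\sC_\theta=\sG_0+\partial\ce^-=\sG_\theta-\partial\ce^+ .
\]
The entries of $\ce$ preserve $\psi$, so $\psi$ is parallel for $\sC_\theta$. The curvature of $\sC_\theta$ satisfies
\[
\frac{d}{d\theta}\sF_{\sC_\theta}=\partial\big(D_\theta\cs^--(\partial\ce^+)(\cs^-)\big)=\partial\dot\cg^-_\theta-\ad(\nu+\mu),
\qquad \mu=\sum_{k\in Y^-}(\partial\ce^+)(\cs_k).
\]
By (S1), $\mu$ is a smooth traceless $\Aal$-valued form. Moreover $\psi(\mu)=0$, since $\partial\ce^+$ preserves $\psi$. Integration gives
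\[
\sF_{\sC_r}=\partial(\cg_0^++\cg_r^-)-\ad\Xi,\qquad \Xi=\int_0^r(\nu+\mu)\,d\theta .
\]
The other terms in this equation preserve $\psi$, so $\Xi$ does too. Take $\cI=(\psi,\sC_r,\cg_0^++\cg_r^--\Xi)$, where $\Xi$ is regarded as a 1-chain supported at the origin. The two expressions for $\sC_r$ give the two agreements, and $\psi(\mu)=0$ gives (\ref{eq:excess}).

In general, let $\dot\alpha=\alpha\circ\partial\cu$, $\alpha_0=1$, and put $\bar\cT=\cT^{\alpha^{-1}}$. The connection of $\bar\cT$ has no $d\theta$-component. Its $\cg^{\vv}$ and $\nu$ are $\alpha(\cg^{\vv})$ and $\alpha(\nu)$, and the Berry densities and $\psi(\nu)$ are unchanged. The first case therefore gives an interface $\bar\cI$ for $\bar\cT$. Put $\cI=\bar\cI^{\gamma_r}$, which satisfies (\ref{eq:excess}).

On $Y^+$, Lemma \ref{lem:agree} shows that $\cI$ agrees with $\bar\cI$, and hence with $\bar\cT_0=\cT_0$. For $Y^-$, note that $\zeta=\gamma\circ\alpha^{-1}$ solves $\dot\zeta=-\zeta\circ\partial\alpha(\cu^+)$, and $\alpha(\cu^+)$ is supported on $\ell^+$. By the same lemma, $\bar\cI^{\zeta_r}$ agrees on $Y^-$ with $\bar\cI$, and hence with $\bar\cT_r$. Transforming by $\alpha_r$ shows that $\cI$ agrees with $\cT_r$ on $Y^-$.
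\end{proof}

\section{1d higher Berry quantization}

Let $\UM$ be the sheaf of $U(1)$-valued functions on $M$. For $k\ge1$ let
\[
\iota:H^k(M,\UM)\cong H^{k+1}(M,2\pi i\Z)\longrightarrow H^{k+1}(M,i\R)
\]
be the usual map. It is computed by the \v Cech--de Rham zig-zag \cite{Bryl}. For $k=1$ it sends a circle bundle to the class of the curvature of any connection. For $k=2$ it sends a cocycle $h_{abc}$ to $[\omega]$ whenever there are imaginary forms $\lambda_{ab}$ and $\beta_a$ with
\begin{equation}\label{eq:deligne}
h_{abc}^{-1}dh_{abc}=\lambda_{ab}+\lambda_{bc}-\lambda_{ac},\qquad d\lambda_{ab}=\beta_a-\beta_b,\qquad d\beta_a=\omega .
\end{equation}
These formulas fix our signs.

\begin{theorem}\label{thm:1d}
A smooth family $(\psi,\sG)$ of invertible 1d states on $M$ determines a class $[h]\in H^2(M,\UM)$, depending only on $\psi$, with $\iota([h])=[\omega^{(3)}]$. Consequently $[\omega^{(3)}/2\pi i]$ is integral.
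\end{theorem}

\begin{proof}
We may assume that $M$ is connected. Choose a basepoint $x_0$, a good cover $\{U_a\}$, and smooth maps $p_a:U_a\times[0,1]\to M$ with $p_a(x,0)=x_0$ and $p_a(x,1)=x$. Put
\[
\beta_a=\int_0^1(p_a^*\omega^{(3)})^{\vv}\,d\theta .
\]
The homotopy formula gives $d\beta_a=\omega^{(3)}$.

Let $\cT=(\psi,\sG,\cg)$, and apply Proposition \ref{prop:interface} to $p_a^*\cT$ with $\cu=\kappa((p_a^*\sG)^{\vv})$. The support conditions are vacuous, since $\ell=\Z$. By (\ref{eq:descent}) and (\ref{eq:stokes}) we have $\partial D\cg^-=\ad\cg^{(2)}_{Y^-Y^+}$, so $\psi(\nu)=(p_a^*\omega^{(3)})^{\vv}$. We obtain a triple $\cI_a$ of invertible states on $U_a$. It agrees with $\cT$ on $Y^-$ and with the constant triple $(\psi_{x_0},0,0)$ on $Y^+$.

On $U_a\cap U_b$, the triples $\cI_a$ and $\cI_b$ therefore agree on both halves. By Proposition \ref{prop:line} and (\ref{eq:excess}), the bundle $L(\cI_a,\cI_b)$ has curvature $\beta_a-\beta_b$. Choose smooth sections $\tau_{ab}$ of these bundles, put $\lambda_{ab}=\lambda(\tau_{ab})$, and define $h_{abc}$ by
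\[
\tau_{ab}\cdot\tau_{bc}=h_{abc}\,\tau_{ac}.
\]
Associativity makes $h_{abc}$ a cocycle. Additivity of $\lambda$ gives the first equation in (\ref{eq:deligne}), and we have already checked the other two. Hence $\iota([h])=[\omega^{(3)}]$.

It remains to see that $[h]$ depends only on $\psi$. Changing the sections changes $h$ by a coboundary. The bundles and their products depend only on the states of the $\cI_a$, so they do not depend on $\cg$ or $\cg^{(2)}$. Two systems $\{(U_a,p_a)\}$ give the same class, because both are contained in their union. To compare $(x_0,\sG)$ with $(x_0',\sG')$, work on $M\times[0,1]$ with the connection $(1-\sigma)\sG+\sigma\sG'$. In the slice $M\times\{\sigma\}$, start all paths at $x_0(\sigma)$, where $x_0(\cdot)$ joins $x_0$ to $x_0'$. The starting triple is still independent of $a$, so the bundles and the cocycle are defined as before. The resulting class restricts to the two given classes at the two ends, and these are equal by homotopy invariance.
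\end{proof}

\section{2d Thouless pump}

Let $(\psi,\sG)$ be a $U(1)$-invariant smooth family of 2d states on $M$, and let $\cT=(\psi,\sG,\cg)$.

\subsection{The Thouless form as a Berry current}

Put $\sT=\partial\res_X\ct$ and $\cs=(\ct^{(2)})^\flat$. The derivation $\sT$ and the entries of $\cs$ preserve $\psi$. By (\ref{eq:tdescent}) and (\ref{eq:stokes}) we have $D\sT=\partial\cs$. The connection $\sG+d\theta\,\sT$ has curvature $\sF-d\theta\wedge D\sT$, so
\[
\tilde\cT=(\psi,\tilde\sG,\tilde\cg)=(\psi,\ \sG+d\theta\,\sT,\ \cg-d\theta\wedge\cs)
\]
is a triple on $M\times[0,2\pi]$. Its restriction to each slice is $\cT$.

\begin{lemma}\label{lem:current}
We have $(\partial\tilde D\tilde\cg^-)^{\vv}=\ad\nu$ for a smooth traceless $\Aal$-valued 2-form $\nu$ with $\psi(\nu)=\eta^{(2)}$.
\end{lemma}
\begin{proof}
The left side equals $\partial D\cs^-+\partial\,\sT(\cg^-)$. For disjoint regions $P,R$, write $[\ct_P,\cg_R]$ for the derivation $\sum_{j\in P,k\in R}\ad[\ct_j,\cg_k]$. Sum the last equation of (\ref{eq:tdescent}) over $X^-\times Z$. By antisymmetry only $X^+$ contributes to the first index of $\ct^{(3)}$, so
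\[
\partial D\cs^-=\ad\ct^{(3)}_{X^+X^-Z}-[\ct_{X^-},\cg_Z]+[\ct_Z,\cg_{X^-}].
\]
Since $\sQ(\cg_k)=0$, we have $\sT(\cg_k)=-(\partial\res_Z\ct)(\cg_k)$. Using this for $k\in X^-$ gives
\[
\partial\,\sT(\cg^-)=-[\ct_Z,\cg_{X^-}]+[\ct_X,\cg_{Z^-}].
\]
The sum of the two displays is
\[
\ad\ct^{(3)}_{X^+X^-Z}-[\ct_{X^-},\cg_{Z^+}]+[\ct_{X^+},\cg_{Z^-}].
\]
The last two terms pair opposite quadrants. By (S2) they are generated by convergent sums of the traceless observables $[\ct_j,\cg_k]$. Each of these has expectation zero, because $\ct_j$ preserves $\psi$.
\end{proof}

\subsection{2d Thouless pump quantization}

\begin{theorem}\label{thm:2d}
A smooth family $(\psi,\sG)$ of $U(1)$-invariant invertible 2d states on $M$ determines a class $[h]\in H^1(M,\UM)$, depending only on $\psi$ and the $U(1)$ action, with $\iota([h])=2\pi[\eta^{(2)}]$. Consequently $-i[\eta^{(2)}]$ is integral.
\end{theorem}

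\begin{proof}
Let $\rho_\theta=\exp(\theta\,\partial\res_X\cq)$ be the rotation of the half-plane $X$, and consider $\tilde\cT^{\rho^{-1}}$. Since $\rho_0=\rho_{2\pi}=1$, this triple restricts to $\cT$ at both ends.

Since $\partial(\ct-\cq)=0$, we have $\ct-\cq=\partial\cm$ with $\cm=\kappa(\ct-\cq)$. By (\ref{eq:stokes}), the $d\theta$-component of the transformed connection is
\[
\rho\circ\big(\partial\res_X(\ct-\cq)\big)\circ\rho^{-1}=\partial\cu,\qquad \cu=-\rho(\cm^\flat).
\]
The $d\theta$-component of the transformed chain is $-\rho(\cs)$. Both $\cu$ and $\rho(\cs)$ are supported on $\ell$. The transformation replaces the form $\nu$ of Lemma \ref{lem:current} by $\rho(\nu)$, whose expectation in $\psi\circ\rho^{-1}$ is still $\eta^{(2)}$.

Proposition \ref{prop:interface} now gives a triple $\cI$ of invertible states on $M$ that agrees with $\cT$ on both $Y^+$ and $Y^-$. Its state is $\psi$ with a $2\pi$ flux inserted at the origin. By Proposition \ref{prop:line} and (\ref{eq:excess}), the circle bundle $L(\cI,\cT)$ has curvature
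\[
\int_0^{2\pi}\eta^{(2)}\,d\theta=2\pi\eta^{(2)} .
\]
Let $[h]$ be its class.

The bundle depends only on $\psi$, $\cq$ and $\ct$. Any two choices of $(\sG,\ct)$ can be interpolated linearly over $M\times[0,1]$, and the remaining descent equations can be solved there. So $[h]$ is independent of the choices, by homotopy invariance.
\end{proof}

\appendix

\section{Asymptotically equal states}\label{app:equal}

The criterion for product states used below is classical \cite{vN}. Related statements for short-range entangled states appear in \cite{KSHall,KSY}.

\begin{proof}[Proof of Lemma \ref{lem:equiv}]
Let $\phi=(\psi\otimes\chi)\circ\alpha$ be a pure product state, and let $P_j$ be its rank-one projection at site $j$. Put $\phi'=(\psi'\otimes\chi)\circ\alpha$ and
\[
n_j=(\mathrm{id}\otimes\chi)\big(\alpha(1-P_j)\big)\in\SA .
\]
The map $\mathrm{id}\otimes\chi$ is a contraction and does not enlarge supports. So by (K3) the traceless parts of the $in_j$ form a 1-chain. Since $\psi(n_j)=0$, the hypothesis gives
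\[
\sum_j\phi'(1-P_j)=\sum_j\psi'(n_j)<\infty .
\]
Choose a finite set $\Lambda$ such that the part of this sum outside $\Lambda$ is less than $1$. In the GNS representation of $\phi'$, the commuting projections $P_j$ with $j\notin\Lambda$ then have a nonzero common range. This subspace is invariant under the full matrix algebra of $\Lambda$. It therefore contains a unit vector fixed by every $P_j$, and such a vector represents $\phi$.

It follows that $\psi\otimes\chi$ is a vector state in $\pi_{\psi'}\otimes\pi_\chi$. Thus $\psi$ is given by a density matrix in $\pi_{\psi'}$. Being pure, it is a vector state of this irreducible representation.
\end{proof}

\begin{remark}\label{rem:gap}
As observed in \cite{AKS}, the same observables show that invertible states are gapped. Put $\mathsf H=i\sum_j\ad n_j$. For $A\in\Aal$ and $B=\alpha^{-1}(A\otimes1)$,
\[
-i\psi(A^*\mathsf H(A))=\sum_j\phi\big(B^*(1-P_j)B\big)\ge\psi(A^*A)-|\psi(A)|^2 .
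\]
This inequality is preserved by parallel transport and by convex combinations of Hamiltonians. Transport along rays and a partition of unity therefore give a smooth gapped Hamiltonian for any smooth invertible family. If the family is $U(1)$-invariant, averaging makes the Hamiltonian invariant.
\end{remark}

\section{Sums over pairs of sites}\label{app:sum}

\begin{proof}[Proof of Lemma \ref{lem:sum}]
Let $q=n+2d+2$, fix $(j,k)\in P$ with $R=|j-k|\ge1$, and put $\epsilon=(R/3)^{-q}\|\cm\|_q$. There are observables $A$ and $A'$ in the disjoint balls $B_j(R/3)$ and $B_k(R/3)$, each within $\epsilon$ of $\cm_{jk}$. The partial trace over the first ball gives $\|A'-\tr(A)\|\le2\epsilon$. Since $\cm_{jk}$ is traceless, $|\tr(A)|\le\epsilon$. Hence $\|\cm_{jk}\|\le4\epsilon$.

Now estimate $(1+r)^n\dist(\cm_{jk},\SA_{B_p(r)})$. For $r\le4R$ it is at most $4\epsilon(5R)^n$. For $r>4R$ the ball $B_p(r)$ contains $B_j(r/2)$, so it is at most $2^n(1+r/2)^{n-q}\|\cm\|_q$. Together these bounds give
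\[
\|\cm_{jk}\|_{p,n}\le C\,R^{-2d-2}\|\cm\|_q ,
\]
with $C$ depending only on $n$ and $d$. The set $P$ contains $O(R^{2d})$ pairs with $|j-k|=R$, and summing over $R$ finishes the proof.
\end{proof}

\end{document}
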